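\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\epsilon}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\I{\mathcal{I}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The quadratic NLS at the critical regularity]{Well-posedness and scattering at the scaling-critical regularity for a quadratic non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem for
$$ iu_t+u_{xx}=u^2 $$
on the line is known to be ill-posed in $H^s(\R)$ for $s<-1$, half a derivative above the scaling exponent. We show that this obstruction comes from prescribing the solution at a single instant. If one prescribes a time average instead, the equation is locally well-posed down to and including $s=-3/2$, and this exponent is sharp for analytic dependence. If one prescribes small data in $\dot H^{-3/2}(\R)$ at $t=-\infty$, the solution is global and scatters at $t=+\infty$. No weights are used. The proof treats the equation as an evolution in $x$ on functions of positive time frequency, and iterates in spaces built from non-negative densities and their fluxes.
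\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{nls}
Lu:=iu_t+u_{xx}=u^2
\end{equation}
for a complex-valued function $u$ on $I\times\R$, where $I$ is a time interval. We write $U(t):=e^{it\partial_x^2}$ for the free propagator, and say that $e^{i(x\xi-t\tau)}$ has spatial frequency $\xi$ and time frequency $\tau$. The scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^2u(\lambda^2t,\lambda x)
\end{equation}
preserves both the equation and the norm of $\dot H^{-3/2}(\R)$, so $s=-3/2$ is the natural limit for a theory in the Sobolev spaces $H^s(\R)$.

The Cauchy problem stops well short of this limit. Kenig, Ponce and Vega \cite{kpv} proved local well-posedness for $s>-3/4$. Bejenaru and Tao \cite{bt} reached $s=-1$, and showed that the solution map is discontinuous for every $s<-1$. This failure was later strengthened to norm inflation \cite{io}, \cite{kish}.

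The positive results just quoted are local in time. In dimensions $n\geq4$ there is a global theory for small data in the critical Sobolev space \cite{cw}. In dimension three such a theory was obtained only recently, by Bejenaru, Borges and Chan \cite{bbc}, after work in weighted spaces \cite{hn}, \cite{gms}. In dimensions one and two, wave operators have been constructed for weighted final data and non-gauge-invariant non-linearities of the borderline degree $1+2/n$; see \cite{mtt}, \cite{hnst}. The non-linearity in \eqref{nls} is a full degree below this borderline, and we do not know of an earlier construction of a scattering operator for it.

We will show that \eqref{nls} nevertheless has a perturbative theory at the critical regularity, both locally and globally in time. To see why this is compatible with \cite{bt}, observe that $L(v^2/2)=v_x^2$ for any free wave $v$. The quadratic iterate of the Cauchy problem with data $v_x(0)$ is therefore
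$$ \tfrac12v(t)^2-\tfrac12U(t)\big(v(0)^2\big). $$
Suppose that $v$ has spatial frequency about $\pm N$, with $N$ large. The first term oscillates in time with frequency about $2N^2$, even where its spatial frequency is low, and it disappears on averaging in time. The second term is a free wave, emitted at $t=0$ to meet the initial condition. Its low frequency part can be as large as $\|v(0)\|_{L^2}^2$, which is essentially the square of the $H^{-1}$ norm of the data. It is this wave that causes the ill-posedness.

We therefore change the way in which solutions are labelled. Fix $\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$, and for $T>0$ set
$$ \A_Tu:=\int_\R\frac1T\chi\Big(\frac tT\Big)U(-t)u(t)\,dt,\qquad\A:=\A_1. $$
For a free wave, $\A_Tu=u(0)$. We also measure regularity with time derivatives, replacing $C^0_tH^s_x$ by the space $H^{s/2}_tL^2_x$ of restrictions to $I\times\R$ of elements of $H^{s/2}(\R;L^2(\R))$.

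The equation itself is not modified. We call $u$ a \emph{solution} of \eqref{nls} if it lies in $H^{-3/4}_tL^2_x$ locally in time, and $(\phi_n*_tu)^2\to Lu$ as distributions whenever $\phi_n(t)=n\phi(nt)$ with $\phi\in C^\infty_c(\R)$ and $\int\phi=1$. For $u\in C^0_tL^2_x$ this is the usual notion.

We need one more piece of notation. By \cite[Theorems 1 and 3]{bt} and time reversal, small data $u_0\in H^{-1}(\R)$ have a solution $S_tu_0$ for $|t|\leq4$. It is given by a power series in $u_0$ that converges in $C^0_tH^{-1}_x$, and for $u_0$ small in $H^3$ it is the classical solution, which is then small in $C^0_tH^3_x$. The map
$$ \mathcal R u_0:=\A(t\mapsto S_tu_0)=u_0+O(\|u_0\|_{H^{-1}}^2) $$
is thus a biholomorphism between neighbourhoods of the origin in $H^{-1}(\R)$.

\begin{theorem}[Local well-posedness in $H^{-3/2}(\R)$]\label{lwp}
There is $\eps>0$, depending only on $\chi$, with the following property. Let $T>0$ and
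$$ \mathcal B_T:=\{f\in H^{-3/2}(\R):\|(T^{-1}-\partial_x^2)^{-3/4}f\|_{L^2}<\eps\}. $$
Then for each $f\in\mathcal B_T$ there is a solution $u[f]$ of \eqref{nls} on $(-2T,2T)\times\R$ with $\A_Tu[f]=f$. For every $-3/2\leq s\leq2$, the map $f\mapsto u[f]$ is holomorphic from $\mathcal B_T\cap H^s$ to $H^{s/2}_tL^2_x$. Furthermore, when $T=1$ we have $u[\mathcal Ru_0](t)=S_tu_0$ for all sufficiently small $u_0\in H^{-1}(\R)$.
\end{theorem}

This is a large data result: by dominated convergence, every $f\in H^{-3/2}$ lies in $\mathcal B_T$ once $T$ is small enough. If $s>-3/2$, it suffices that $T$ be small in terms of $\|f\|_{H^s}$. For $f\in H^2$ the solution lies in $C^0_tL^2_x$, so every $u[f]$ is a limit of ordinary solutions. By analytic continuation and scaling, the last assertion determines the map $f\mapsto u[f]$ uniquely. The upper bound $s\leq2$ is only a convenience.

Our second result is global. Let $D:=i\partial_t$, whose symbol is $\tau$. For a free wave, $\|D^{-3/4}U(t)f\|_{L^2_x}$ is the $\dot H^{-3/2}$ norm of $f$.

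\begin{theorem}[Scattering in $\dot H^{-3/2}(\R)$]\label{scat}
There is $\eps>0$ with the following property. For every $f_-$ with $\|f_-\|_{\dot H^{-3/2}}<\eps$ there are a solution $u$ of \eqref{nls} on $\R\times\R$, with positive time frequencies, and $f_+\in\dot H^{-3/2}(\R)$, such that $D^{-3/4}u$ is a bounded continuous function of $t$ with values in $L^2_x$ and
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\big\|\big(D^{-3/4}(u-Uf_\pm)\big)(t)\big\|_{L^2_x}=0.
\end{equation}
The solution depends holomorphically on $f_-$, and is unique in a ball of the space $X^0$ of Section \ref{red-sec}. The scattering operator $f_-\mapsto f_+=f_-+O(\|f_-\|_{\dot H^{-3/2}}^3)$ is a biholomorphism between neighbourhoods of the origin in $\dot H^{-3/2}(\R)$.

If in addition $f_-\in L^2(\R)$, then $f_+\in L^2(\R)$, $u$ is bounded and continuous with values in $L^2_x$, and $\|u(t)-U(t)f_\pm\|_{L^2_x}\to0$ as $t\to\pm\infty$.
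\end{theorem}

The scattering operator is not the identity; see the end of Section \ref{sharp-sec}. We stress that Theorem \ref{scat} concerns data given at $t=-\infty$. It does not assert that every small Cauchy datum leads to a global solution.

Finally, Theorem \ref{lwp} can be read as a statement about the flow $S_t$, and in this form it is sharp.

\begin{theorem}[The sharp threshold for the conjugated flow]\label{sharp}
Let $0<|t|\leq1$. The map $\mathcal RS_t\mathcal R^{-1}$, defined near the origin of $H^{-1}(\R)$, extends to a holomorphic map from a neighbourhood of the origin in $H^s(\R)$ to $H^s(\R)$ when $-3/2\leq s\leq-1$. When $s<-3/2$, it has no such extension of class $C^3$.
\end{theorem}

The closest precedent that we know for Theorem \ref{sharp} is the work of Chapouto, Correia and Ramos \cite{ccr}. They conjugate KdV to an equation which is locally well-posed below the $H^{-1}$ scale in certain subcritical Fourier--Lebesgue spaces. Their method is applied to quadratic Schr\"odinger systems, at regularities above $H^{-1}$, in \cite{cd}.

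Our proof begins with an observation from \cite{bt}: the iterates of \eqref{nls} have essentially positive time frequency. Positive frequencies increase under multiplication, so there is no high-to-low cascade in $\tau$. (For the analogous triangular structure in $\xi$, see \cite{nw}.) We therefore make all frequency decompositions in $\tau$, and use $x$ as the evolution variable, as one does for the local smoothing and maximal function estimates \cite{kpv-osc}. A normal form in the sense of Shatah \cite{shatah} then removes the quadratic term, and it is bounded at the critical regularity. Normal forms in the time variable were applied to quadratic Schr\"odinger equations on the line in \cite{os}.

To control the remaining cubic term globally, we need a space in which the transversal bilinear $L^2$ estimate holds with no loss at all, and which is preserved by the Duhamel operator. Bejenaru \cite{bej} has recently constructed such spaces in higher dimensions. Ours is built from the interaction functional of two conservation laws. That functional goes back to Glimm \cite{glimm}, and has been used to prove bilinear estimates in \cite{pv}, \cite{it}, \cite{htz}; here we turn it into a norm.

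Sections \ref{cubic-sec}--\ref{sharp-sec} deduce the three theorems from Proposition \ref{spaces}, which lists the properties that we need of this space. The space is constructed and the proposition proved in Sections \ref{desc-sec}--\ref{multi-sec}.

\section{Reduction to a cubic equation}\label{cubic-sec}

On functions of positive time frequency we set $K:=D^{1/2}$. For $0\leq m\leq7/2$, let $\H^m$ be the Hilbert space of distributions $a(t)$ whose Fourier transform is a function supported in $\tau>0$, and for which
$$ \|a\|_{\H^m}:=\|\langle K\rangle^mK^{-1}a\|_{L^2_t}<\infty. $$
We use the same symbol for pairs of such distributions, and write $\H:=\H^0$. The index $m$ corresponds to the Sobolev exponent $s=m-3/2$.

Let $0<\delta\leq10^{-3}$ be an absolute constant, to be fixed in Section \ref{lin-sec}. Implied constants may depend on $\delta$ and $\chi$, but not on $m$. Frequencies $\lambda,\mu,\lambda_j$ range over $(1+\delta)^{\Z}$. A function \emph{has frequency $\lambda$} if its time spectrum lies in $\{|\sqrt\tau-\lambda|\leq\delta\lambda\}$. We fix a smooth partition of unity $1=\sum_\lambda P_\lambda$ on $\tau>0$, with $P_\lambda=\varphi(K/\lambda)$, such that $P_\lambda a$ has frequency $\lambda$.

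If $a_1,a_2$ have frequencies $\lambda_1\leq\lambda_2$, then $a_1a_2$ has time spectrum in $\sqrt\tau\sim\lambda_2$, and Bernstein's inequality gives
\begin{equation}\label{bern}
\|a_1a_2\|_{L^2_t}\lesssim\lambda_1\|a_1\|_{L^2_t}\|a_2\|_{L^2_t}.
\end{equation}
Summing over frequencies, we see that multiplication extends to a bounded bilinear map from $\H\times\H$ to $K^2\H$. On the Fourier side it is convolution on $(0,\infty)$. In particular, if $u\in L^\infty_x\H$, then $u^2$ is defined and is the distributional limit of $(\phi_n*_tu)^2$.

For a pair $w=(w^+,w^-)$ write
$$ u_w:=w^++w^-,\qquad p_w:=K^{-1}(w^+-w^-),\qquad\mathbf Kw:=(Kw^+,-Kw^-), $$
and let $\D:=\partial_x-i\mathbf K$. The letter $\sigma$ will denote a sign. Since $L=\partial_x^2+K^2$, the substitution $w^\sigma=\frac12(u+\sigma(iK)^{-1}u_x)$, with inverse $u=u_w$, turns the equation $Lu=u^2+F$ into the equivalent system
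\begin{equation}\label{system}
\D w=Q(w,w)+\mathbf F,\qquad Q^\sigma(w,w):=\frac\sigma{2i}K^{-1}(u_w^2),\quad\mathbf F^\sigma:=\frac\sigma{2i}K^{-1}F.
\end{equation}
Here $Q$ is regarded as a symmetric bilinear map. We define a second symmetric bilinear map $B$, and a trilinear map $\Gamma$, by
$$ B^\sigma(w,w):=-\frac14p_w^2-\frac\sigma2K^{-1}(p_wu_w),\qquad\Gamma(w_1,w_2,w_3):=-2B(w_1,Q(w_2,w_3)). $$
Explicitly,
\begin{equation}\label{gamma}
\Gamma^\sigma(w_1,w_2,w_3)=-\frac i2\big(p_{w_1}q+\sigma K^{-1}(u_{w_1}q)\big),\qquad q:=D^{-1}(u_{w_2}u_{w_3}).
\end{equation}

On functions with spectrum in $\sqrt\tau\sim\mu$, the operators $K^{-1}$, $D^{-1}$ and $P_\lambda$ are convolutions in $t$ with kernels of $L^1$ norm $O(\mu^{-1})$, $O(\mu^{-2})$ and $O(1)$ respectively. This has the following consequence, which is all that we will use about the form of $B$ and $\Gamma$ in the estimates. Suppose that each $w_j$ has a single non-zero component $a_j$, of frequency $\lambda_j$. Then $P_\lambda B^\sigma(w_1,w_2)$ (for $n=2$) and $P_\lambda\Gamma^\sigma(w_1,w_2,w_3)$ (for $n=3$) have the form
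\begin{equation}\label{average}
\int\prod_{j=1}^na_j(t-t_j)\,d\nu(t_1,\ldots,t_n),\qquad|\nu|(\R^n)\lesssim(\lambda_1\cdots\lambda_n)^{-1},
\end{equation}
and they vanish unless $\lambda\sim\max_j\lambda_j$. Together with \eqref{bern}, this gives
\begin{equation}\label{B-H}
\|B(w_1,w_2)\|_{\H^m}\lesssim\|w_1\|_{\H^m}\|w_2\|_{\H}+\|w_1\|_{\H}\|w_2\|_{\H^m}.
\end{equation}

\begin{lemma}[Normal form]\label{normal}
Let $w$ be sufficiently small in $L^\infty_x\H$, and let $\mathbf F\in L^1_x\H$. Then \eqref{system} holds in the sense of distributions if and only if
\begin{equation}\label{cubic}
\D(w-B(w,w))=\Gamma(w,w,w)+\mathbf F-2B(w,\mathbf F).
\end{equation}
\end{lemma}

\begin{proof}
The part of a product with $\tau\leq M$ depends only on the parts of the factors with $\tau\leq M$. It therefore suffices to prove the claim with every operator truncated to $\tau\leq M$, for arbitrary $M$. Then $\mathbf K$ and $Q$ are bounded, and both equations are ordinary differential equations in a Hilbert space. By \eqref{B-H}, the map $w\mapsto w-B(w,w)$ is bi-Lipschitz on a ball whose radius does not depend on $M$. Thus either equation implies that $w$ is locally absolutely continuous in $x$.

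Write $u=u_w$ and $p=p_w$. The pair $w'=i\mathbf Kw$ has $u_{w'}=iDp$ and $p_{w'}=iu$. Since $K(p^2)=2K^{-1}(pDp)$, we find
\begin{align*}
2B^\sigma(w,i\mathbf Kw)&=-\frac i2pu-\frac{i\sigma}2K^{-1}(u^2+pDp),\\
-i\sigma KB^\sigma(w,w)&=\frac i2pu+\frac{i\sigma}2K^{-1}(pDp).
\end{align*}
These add up to $Q^\sigma(w,w)$. Hence $\D B(w,w)=Q(w,w)+2B(w,\D w)$. If $e:=\D w-Q(w,w)-\mathbf F$, it follows that the two sides of \eqref{cubic} differ by $e-2B(w,e)$. By \eqref{B-H} and the smallness of $w$, this vanishes exactly when $e$ does.
\end{proof}

We will invert $\D$ by the operator $\I=(\I^+,\I^-)$, where
$$ \I^\sigma F(x):=\int_{-\sigma\infty}^xe^{i\sigma(x-y)K}F(y)\,dy $$
is understood as an improper integral in $L^2_t$. The waves $w^+$ travel to the right and the waves $w^-$ to the left, so this choice of limits is the one that is retarded in time.

Free waves are described as follows. Split $f=f^++f^-$ according to the sign of $\xi$, and put $\mathbf Uf:=(U(t)f^+,U(t)f^-)$. Then $\D\mathbf Uf=0$. The change of variables $\tau=\xi^2$ shows that
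\begin{equation}\label{trace}
\|(\mathbf Uf)(\cdot,x)\|_{\H^m}\sim\|\langle\xi\rangle^m|\xi|^{-3/2}\hat f\|_{L^2},
\end{equation}
and that every solution of $\D w=0$ in $L^\infty_x\H$ equals $\mathbf Uf$ for some $f\in\dot H^{-3/2}$.

\section{Abstract well-posedness theory}

Let $\X^m$ and $\mathcal Y^m$, $0\leq m\leq7/2$, be families of complex Banach spaces whose norms increase with $m$. We call an $n$-linear map $\mathcal T$ \emph{tame} if
$$ \|\mathcal T(v_1,\ldots,v_n)\|_{\mathcal Y^m}\lesssim\sum_j\|v_j\|_{\X^m}\prod_{i\neq j}\|v_i\|_{\X^0}. $$
The following is a variant of \cite[Theorems 3 and 4]{bt}.

\begin{lemma}\label{abstract}
Let $\N(v)=\mathcal T_2(v,v)+\mathcal T_3(v,v,v)$, where $\mathcal T_2,\mathcal T_3$ are tame with values in $\X^m$. If $\eps_0$ is small enough and $\|b\|_{\X^0}<\eps_0$, then the equation $v=b+\N(v)$ has exactly one solution with $\|v\|_{\X^0}\leq2\eps_0$. It obeys $\|v\|_{\X^m}\leq2\|b\|_{\X^m}$, and $b\mapsto v$ is holomorphic from $\{b\in\X^m:\|b\|_{\X^0}<\eps_0\}$ to $\X^m$.
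\end{lemma}

\begin{proof}
The map $v\mapsto b+\N(v)$ is a contraction on the ball in question. By induction, its iterates $v_n$, starting from $0$, obey $\|v_n\|_{\X^m}\leq2\|b\|_{\X^m}$. Tameness then gives
$$ \|v_{n+1}-v_n\|_{\X^m}\leq\tfrac12\|v_n-v_{n-1}\|_{\X^m}+C\|b\|_{\X^m}\|v_n-v_{n-1}\|_{\X^0}. $$
So the $v_n$, which are polynomials in $b$, converge locally uniformly in $\X^m$.
\end{proof}

\section{Reduction to function spaces}\label{red-sec}

A \emph{signed frequency} is a number $\alpha=\sigma\lambda$. Let $a\in L^\infty_tL^2_x$ have frequency $\lambda$; it is then continuous in $t$ with values in $L^2_x$. We call $a$ \emph{$\alpha$-outgoing}, with \emph{final state} $a_+\in L^2(\R)$, if $\hat a_+$ is supported in $|\xi-\alpha|\leq\delta\lambda$ and
$$ \lim_{t\to-\infty}\|a(t)\|_{L^2_x}=0,\qquad\lim_{t\to+\infty}\|a(t)-U(t)a_+\|_{L^2_x}=0. $$
The $\alpha$-outgoing functions form a closed subspace of $L^\infty_tL^2_x$, and $\|a_+\|_{L^2}\leq\|a\|_{L^\infty_tL^2_x}$.

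\begin{proposition}[Function spaces]\label{spaces}
For each $\alpha=\sigma\lambda$ there is a Banach space $W_\alpha$ of functions of frequency $\lambda$, invariant under translations, with the properties below. Call a pair $w$ a \emph{block} of frequency $\mu$ if, for some sign $\sigma'$, we have $w^{\sigma'}\in W_{\sigma'\mu}$ and $w^{-\sigma'}=0$. In this case write $[w]:=\mu^{-1}\|w^{\sigma'}\|_{W_{\sigma'\mu}}$.
\begin{itemize}
\item[(i)] (Energy estimates) We have
$$ \|a\|_{L^\infty_xL^2_t}+\lambda^{-1/2}\|a\|_{L^\infty_tL^2_x}+\lambda^{-1}\|a\|_{L^\infty_{t,x}}\lesssim\|a\|_{W_\alpha}. $$
\item[(ii)] (Linear estimate) If $\phi\in L^2_t$ and $F\in L^1_xL^2_t$ have frequency $\lambda$, then
$$ \|e^{i\sigma xK}\phi+\I^\sigma F\|_{W_\alpha}\lesssim\|\phi\|_{L^2_t}+\|F\|_{L^1_xL^2_t}. $$
\item[(iii)] (Bilinear estimate) If $w_1,w_2$ are blocks of frequencies $\lambda_1\leq\lambda_2$, then $P_\lambda B^\sigma(w_1,w_2)$ is $\alpha$-outgoing with final state zero, and
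$$ \lambda^{-1}\|P_\lambda B^\sigma(w_1,w_2)\|_{W_\alpha}\lesssim(\lambda_1/\lambda_2)^{1/2}[w_1][w_2]. $$
\item[(iv)] (Trilinear estimate) Let $w_1,w_2,w_3$ be blocks of frequencies $\lambda_1\leq\lambda_2\leq\lambda_3$, and let $F$ be $P_\lambda\Gamma^\sigma$ evaluated on these blocks in any order. Then $\I^\sigma F$ exists, is $\alpha$-outgoing, and obeys
$$ \lambda^{-1}\|\I^\sigma F\|_{W_\alpha}\lesssim(\lambda_1/\lambda_3)^{1/2}[w_1][w_2][w_3]. $$
\end{itemize}
\end{proposition}

We assume this proposition until Section \ref{desc-sec}. Let $X^m$ be the Banach space of pairs $w\in L^\infty_x\H^m$ for which
$$ \|w\|_{X^m}:=\Big(\sum_{\sigma,\lambda}\big(\langle\lambda\rangle^m\lambda^{-1}\|P_\lambda w^\sigma\|_{W_{\sigma\lambda}}\big)^2\Big)^{1/2} $$
is finite. Let $X^m_1\subset X^m$ be the space obtained by replacing this $\ell^2$ sum with an $\ell^1$ sum. From (i), (ii), \eqref{trace} and Minkowski's inequality we have
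\begin{equation}\label{X-linear}
\begin{gathered}
\|w\|_{L^\infty_x\H^m}\lesssim\|w\|_{X^m},\qquad\|\I\mathbf F\|_{X^m}\lesssim\|\mathbf F\|_{L^1_x\H^m},\\
\|\mathbf Uf\|_{X^m}\lesssim\|\langle\xi\rangle^m|\xi|^{-3/2}\hat f\|_{L^2}.
\end{gathered}
\end{equation}

Next, fix a Schwartz function $\eta_0(t)$ with spectrum in $[-\frac1{10},\frac1{10}]$ which does not vanish on $[-4,4]$. Then
\begin{equation}\label{local}
\|\eta_0u_w\|_{H^{s/2}_tL^2_x}\lesssim\|w\|_{X^m},\qquad s=m-3/2.
\end{equation}
Indeed, (i) gives $\|\eta_0P_\lambda u_w\|_{L^2_{t,x}}\lesssim\lambda^{3/2}\langle\lambda\rangle^{-m}c_\lambda$, with $\|c\|_{\ell^2}\lesssim\|w\|_{X^m}$. The terms with $\lambda\leq1$ sum absolutely. The others have time frequency $\tau\sim\lambda^2$, and so are almost orthogonal.

Finally, we claim that
\begin{equation}\label{tame}
B\text{ and }\I\Gamma\text{ are tame from }X^m\text{ to }X^m_1,
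\end{equation}
where $\I\Gamma$ is defined by summing over blocks. In (iv) we bound $(\lambda_1/\lambda_3)^{1/2}$ by $(\lambda_1/\lambda_3)^{1/4}(\lambda_2/\lambda_3)^{1/4}$. By Young's inequality, the sums over $\lambda_1$ and $\lambda_2$ then produce two $\ell^2$ sequences in $\lambda_3$. As $\lambda\sim\lambda_3$, the weight $\langle\lambda\rangle^m$ can be placed on the third factor, and Cauchy--Schwarz gives an $\ell^1$ bound. The argument for (iii) is the same.

\begin{proof}[Proof of Theorem \ref{scat}]
By \eqref{X-linear}, \eqref{tame} and Lemma \ref{abstract}, the equation
\begin{equation}\label{global}
w=\mathbf Uf_-+B(w,w)+\I\Gamma(w,w,w)
\end{equation}
has a unique small solution in $X^0$, which is holomorphic in $f_-$. By Lemma \ref{normal} and \eqref{local}, $u:=u_w$ is a solution of \eqref{nls}.

For $\alpha=\sigma\lambda$, let $a_\alpha:=P_\lambda(w-\mathbf Uf_-)^\sigma$. By (iii) and (iv), this function is $\alpha$-outgoing. By (i) and \eqref{tame},
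\begin{equation}\label{ell1}
\sum_\alpha\lambda^{-3/2}\|a_\alpha\|_{L^\infty_tL^2_x}<\infty.
\end{equation}
Put $f_+:=f_-+\sum_\alpha(a_\alpha)_+$, where the series converges absolutely in $\dot H^{-3/2}$. Then
$$ u-Uf_-=\sum_\alpha a_\alpha,\qquad u-Uf_+=\sum_\alpha\big(a_\alpha-U(a_\alpha)_+\big). $$
On each summand, $D^{-3/4}$ is convolution in time with a kernel of $L^1$ norm $O(\lambda^{-3/2})$. The continuity and boundedness of $D^{-3/4}u$, and the limits \eqref{scatter}, now follow from \eqref{ell1} and dominated convergence.

The final states are bounded linear functions of the $a_\alpha$, and $B$ does not contribute to them. Hence $f_+-f_-$ is holomorphic in $f_-$ and of cubic order, and the inverse function theorem applies. If $f_-\in L^2$, then $w\in X^{3/2}$, so \eqref{ell1} also holds without the factor $\lambda^{-3/2}$. The same argument then gives the assertions in $L^2$.

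For uniqueness, let $\tilde u$ be a solution whose associated pair $\tilde w$ is small in $X^0$, and which obeys \eqref{scatter} at $-\infty$. By Lemma \ref{normal}, $\tilde w-B(\tilde w,\tilde w)-\I\Gamma(\tilde w,\tilde w,\tilde w)$ is annihilated by $\D$, so it equals $\mathbf Uf$ for some $f\in\dot H^{-3/2}$. The argument above shows that $\tilde u$ is asymptotic to $Uf$ at $-\infty$. Thus $f=f_-$, and $\tilde w$ solves \eqref{global}.
\end{proof}

\section{The local theory}

We now prove Theorem \ref{lwp}. The scaling \eqref{scaling} with $\lambda=T^{1/2}$ reduces us to $T=1$, in which case $\mathcal B_T$ is a small ball in $H^{-3/2}$. Throughout this section $s=m-3/2$. We first note that
\begin{equation}\label{A-bound}
\|\A u\|_{H^s}\lesssim\|u\|_{H^{s/2}_tL^2_x((-1,1)\times\R)}.
\end{equation}
Indeed, let $\tilde u$ be the spacetime Fourier transform of an extension of $u$. Then $\widehat{\A u}(\xi)$ is the integral of $\tilde u(\tau,\xi)$ against a Schwartz function of $\tau-\xi^2$. Since $\langle\xi\rangle^s\lesssim\langle\tau\rangle^{s/2}\langle\tau-\xi^2\rangle^{|s|/2}$, the claim follows from Cauchy--Schwarz.

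We look for a solution of the form $u=h+\ell$. Here $h=u_w$ has time spectrum in $[1,\infty)$, and $\ell$ lies in
$$ \Sigma:=\{\ell\in H^2_tL^2_x(\R\times\R):\ell=0\text{ for }|t|>3\}. $$
Let $\Pi$ be a smooth multiplier in $\tau$ which is $0$ for $\tau\leq1$ and $1$ for $\tau\geq2$. With $\Theta:=2\ell h+\ell^2$, we will solve
\begin{equation}\label{split}
Lh=h^2+\Pi\Theta\ \text{ on }\R\times\R,\qquad L\ell=(1-\Pi)\Theta\ \text{ on }(-2,2)\times\R.
\end{equation}
Fix $\eta\in C^\infty_c((-3,3))$ with $\eta=1$ on $[-2,2]$.

\begin{lemma}\label{low}
Let $\ell,\ell'\in\Sigma$, and let $h=u_w$, where $w\in X^m$ has time spectrum in $[1,\infty)$. Then
\begin{align}
\|\ell\ell'\|_{L^1_xH^2_t}&\lesssim\|\ell\|_\Sigma\|\ell'\|_\Sigma,\label{ll}\\
\|\ell h\|_{L^1_xH^{s/2}_t}&\lesssim\|\ell\|_\Sigma\|w\|_{X^m},\label{lh}\\
\|(1-\Pi)(\ell h)\|_{H^1_tL^2_x}&\lesssim\|\ell\|_\Sigma\|w\|_{X^0}.\label{lh-low}
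\end{align}
Moreover, there is a bounded linear operator $G$, from the functions in $H^1_tL^2_x+L^1_xH^2_t$ with time spectrum in $\tau\leq2$ to $\Sigma$, such that $LGF=F$ for $|t|<2$.
\end{lemma}

\begin{proof}
In one variable, $H^2\cdot H^a\subset H^a$ for $|a|\leq2$. This gives \eqref{ll}. It also gives \eqref{lh}, on writing $\ell h=(\ell/\eta_0)(\eta_0h)$ and using \eqref{local}.

For \eqref{lh-low}, write $\ell=\sum_{j\geq0}\ell_j$, where $\ell_j$ has $\langle\tau\rangle\sim2^j$. Since $h$ has positive frequencies, $(1-\Pi)(\ell_jP_\lambda h)$ vanishes unless $\lambda^2\lesssim2^j$. By (i), $\|P_\lambda h\|_{L^\infty}\lesssim\lambda^2\|w\|_{X^0}$. So $(1-\Pi)(\ell_jh)$ has spectrum in $|\tau|\lesssim2^j$, and has $L^2$ norm $O(2^j\|\ell_j\|_{L^2}\|w\|_{X^0})$. The estimate follows from Schur's test.

To define $G$, split $F=F_0+F_1$, where $F_0$ is the part with $|\tau|,|\xi|\leq2$. On the spectrum of $F_1$ we have $|\tau-\xi^2|\gtrsim\langle\tau\rangle+\xi^2$. Division by the symbol therefore defines $L^{-1}F_1\in H^2_tL^2_x$. (For the part in $L^1_xH^2_t$, use the boundedness in $\xi$ of its Fourier transform and the fact that $\langle\xi\rangle^{-2}\in L^2$.) The function $F_0$ lies in $L^2$ and has bounded spectrum. We may thus take
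$$ GF:=\eta(t)\Big(L^{-1}F_1-i\int_0^tU(t-t')F_0(t')\,dt'\Big).\qedhere $$
\end{proof}

Let $\X^m$ be the space of $v=(w,\ell)\in X^m\times\Sigma$ such that $w$ has time spectrum in $[1,\infty)$. Write $u(v):=u_w+\ell$, restricted to $|t|<2$. By \eqref{local}, $v\mapsto u(v)$ is bounded from $\X^m$ to $H^{s/2}_tL^2_x$. Split $f=f_{\rm hi}+f_{\rm lo}$ at $|\xi|=1$, and set
$$ \Lambda f:=(\mathbf Uf_{\rm hi},\eta Uf_{\rm lo}). $$
Then $\Lambda:H^s\to\X^m$ is bounded, and $u(\Lambda f)=Uf$.

Given $v$, define $\mathbf F$ as in \eqref{system} with $F=\Pi\Theta$. By \eqref{ll} and \eqref{lh}, it is a tame quadratic function of $v$ with values in $L^1_x\H^m$. Put
$$ \N(v):=\Big(B(w,w)+\I\Gamma(w,w,w)+\I\big(\mathbf F-2B(w,\mathbf F)\big),\ G(1-\Pi)\Theta\Big). $$
By \eqref{B-H}, \eqref{X-linear}, \eqref{tame} and Lemma \ref{low}, this is a sum of tame quadratic and cubic maps on $\X^m$. In view of \eqref{A-bound}, Lemma \ref{abstract} applies to the equation
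\begin{equation}\label{local-fix}
v=\Lambda f+\N(v)-\Lambda\A u(\N(v)).
\end{equation}
We define $u[f]:=u(v)$. It depends holomorphically on $f$ in the stated spaces, and its norm in $H^{s/2}_tL^2_x$ is $O(\|f\|_{H^s})$.

Since $\A u(\Lambda f')=f'$ for all $f'$, equation \eqref{local-fix} gives $\A u[f]=f$. It also shows that $v-\N(v)$ lies in the range of $\Lambda$, so Lemmas \ref{normal} and \ref{low} give \eqref{split}. Thus $Lu[f]=h^2+2\ell h+\ell^2$ for $|t|<2$. The right side is the limit of $(\phi_n*_t(h+\ell))^2$, because the mollifications converge in $L^2_{x,\rm loc}\H$ and in $L^2_xH^2_t$ respectively, and $\H\subset H^{-1/2}_t$. Hence $u[f]$ is a solution.

It remains to compare $u[f]$ with the solutions of \cite{bt}. Suppose that $u,u'\in C^0_tL^2_x$ are solutions on $(-2,2)$ with $\A u=\A u'$. Their difference is $U(t)d_0+d(t)$, where $d$ is the Duhamel integral of $(u+u')(u-u')$, and the condition on the averages says that $d_0=-\A d$. The Strichartz estimate from $L^{4/3}_tL^1_x$ to $L^\infty_tL^2_x$ (see \cite{tao}) gives
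$$ \|u-u'\|_{L^\infty_tL^2_x}\lesssim\|u+u'\|_{L^\infty_tL^2_x}\|u-u'\|_{L^\infty_tL^2_x}, $$
so $u=u'$ if both are small. It follows that $u[\mathcal Ru_0](t)=S_tu_0$ for $u_0$ small in $H^3$. Both sides are holomorphic near the origin of $H^{-1}$, and their Taylor coefficients agree on the dense subspace $H^3$. They are therefore equal near the origin of $H^{-1}$. This proves Theorem \ref{lwp}.

\section{Sharpness}\label{sharp-sec}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $T=1$ and define $\Phi f:=\A(u[f](\cdot+t))$. By Theorem \ref{lwp} and \eqref{A-bound}, this is holomorphic from $\mathcal B_1\cap H^s$ to $H^s$ for $-3/2\leq s\leq2$. The last assertion of Theorem \ref{lwp} shows that $\Phi\mathcal R=\mathcal RS_t$ near the origin of $H^{-1}$. This proves the first claim.

Now let $s<-3/2$, and let $\Phi_3$ be the cubic term in the Taylor series of $\Phi$. A $C^3$ extension would give
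\begin{equation}\label{c3}
\|\Phi_3(f)\|_{H^s}\lesssim\|f\|_{H^s}^3
\end{equation}
for Schwartz $f$. Expand $u[\zeta f]=\sum_n\zeta^nu_n$ for small $\zeta$. Then
$$ u_1=Uf,\qquad Lu_2=u_1^2,\qquad Lu_3=2u_1u_2,\qquad\A u_2=\A u_3=0. $$
Let $\theta(t'):=\int_{t'-t}^{t'}\chi$, so that $\theta\in C_c^\infty((-2,2))$. Since $\A u_3=0$, an integration by parts gives
\begin{equation}\label{phi3}
\Phi_3(f)=-iU(t)\int\theta(t')U(-t')Lu_3(t')\,dt'.
\end{equation}
As $\int\theta=t\neq0$, we can choose $t_0$ with $\theta(t_0)\neq0$.

Let $V$ be a free wave such that $g:=\hat V(0)$ lies in $C_c^\infty(\R\setminus\{0\})$, is non-negative, and is positive at $2$ and at $-1$. For large $N$ set
$$ v(t',x):=NV(N^2(t'-t_0),Nx),\qquad f:=v_x(0), $$
so that $\|f\|_{H^s}\sim N^{s+3/2}$. We have $u_1=v_x$ and $u_2=\frac12v^2-\frac12U\A(v^2)$. On the spectrum of $v^2$ we have $|\tau-\xi^2|=2|\xi_1\xi_2|\gtrsim N^2$, where $\xi_1,\xi_2$ are the frequencies of the two factors. Hence $\A(v^2)$ decays faster than any power of $N$ in every Sobolev norm. Up to errors of this kind, $Lu_3=\frac13(v^3)_x$.

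For $\xi\neq0$, consider on the plane $\xi_1+\xi_2+\xi_3=\xi$ the function
$$ \Omega:=\xi^2-\sum_j\xi_j^2=\tfrac23\xi^2-\sum_j(\xi_j-\xi/3)^2. $$
Let $n_\xi(\omega)\,d\omega$ be the image under $\Omega$ of the measure $g(\xi_1)g(\xi_2)g(\xi_3)\,d\xi_1d\xi_2$. The level sets of $\Omega$ are circles, and $n_\xi(\omega)$ is a constant times the mean of $g(\xi_1)g(\xi_2)g(\xi_3)$ on the corresponding circle. So $n_\xi$ is bounded, and is continuous at $0$. Since $\Omega(2,2,-1)=0$, we have $n_\xi(0)>0$ for $\xi$ near $3$.

The contribution of $\frac13(v^3)_x$ to \eqref{phi3} has a Fourier transform whose modulus at $N\xi$ is
\begin{equation}\label{resonant}
cN|\xi|\,\Big|\int N^2\vartheta(N^2\omega)n_\xi(\omega)\,d\omega\Big|,\qquad\vartheta(\omega):=\int\theta(t_0+t')e^{it'\omega}\,dt',
\end{equation}
with $c>0$. The integral in \eqref{resonant} tends to $2\pi\theta(t_0)n_\xi(0)$ as $N\to\infty$. By Fatou's lemma, $\|\Phi_3(f)\|_{H^s}\gtrsim N^{s+3/2}$ for large $N$. Since $s+3/2<0$, this contradicts \eqref{c3}.
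\end{proof}

The same computation shows that the scattering operator is non-linear. For $f_-=\zeta V_x(0)$, the solution of Theorem \ref{scat} has $u_2=V^2/2$, because the difference is a free wave that tends to zero at $-\infty$. Hence $Lu_3=\frac13(V^3)_x$. If $\theta\in C_c^\infty$ and $\theta(0)=1$, the cubic term of $f_+$ is the limit of $-i\int\theta(t'/N^2)U(-t')Lu_3\,dt'$. Its Fourier transform is a non-zero multiple of $\xi n_\xi(0)$.

\section{Description of the spaces $W_\alpha$}\label{desc-sec}

It remains to prove Proposition \ref{spaces}. The idea is to measure a function by the cheapest way of dominating its square with a density that is transported in prescribed directions.

Let $J\subset\R$ be a compact interval. A \emph{$J$-flow} is a pair of real functions $\rho,j\in L^\infty_xL^1_t$ such that $\rho\geq0$, $j\in\rho J$ almost everywhere, and $\partial_x\rho+\partial_tj$ is a finite measure. Its \emph{cost} is
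$$ \|\rho\|_{L^\infty_xL^1_t}+|\partial_x\rho+\partial_tj|(\R^2). $$
Thus $J$ is the range of admissible slopes $dt/dx$.

\begin{lemma}[Interaction of flows]\label{flows}
For $i=1,2$, let $(\rho_i,j_i)$ be a $J_i$-flow of cost at most $1$, where $J_1,J_2$ are disjoint. Then
$$ \iint\rho_1\rho_2\,dt\,dx\leq3/\operatorname{dist}(J_1,J_2). $$
\end{lemma}

\begin{proof}
Convolution with a non-negative mollifier preserves the hypotheses. By Fatou's lemma, we may thus assume that the flows are smooth, with all derivatives in $L^\infty_xL^1_t$. Let $d_i:=\partial_x\rho_i+\partial_tj_i$ and
$$ M(x):=\iint_{t<t'}\rho_1(t,x)\rho_2(t',x)\,dt\,dt'\in[0,1]. $$
Then
$$ M'(x)=\int(\rho_1j_2-j_1\rho_2)\,dt+\iint_{t<t'}\big(d_1(t,x)\rho_2(t',x)+\rho_1(t,x)d_2(t',x)\big)\,dt\,dt'. $$
The last term has $L^1_x$ norm at most $2$. The function $\rho_1j_2-j_1\rho_2$ has a fixed sign, and its modulus is at least $\operatorname{dist}(J_1,J_2)\rho_1\rho_2$. Now integrate in $x$.
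\end{proof}

A wave of spatial frequency $\alpha$ travels with slope $1/(2\alpha)$. Accordingly we let $J_\alpha:=\{y:|2\alpha y-1|\leq1/100\}$, and define
\begin{align*}
\|F\|_{N_\alpha}&:=\sup\Big\{\iint|F|\rho^{1/2}:(\rho,j)\text{ is a }J_\alpha\text{-flow of cost at most }1\Big\},\\
\|a\|_{E_\alpha}&:=\sup\Big\{\iint|aF|:\|F\|_{N_\alpha}\leq1\Big\}.
\end{align*}
These norms are translation invariant and monotone in the modulus of the function. Being suprema of integrals, they obey Fatou's lemma and Minkowski's integral inequality; in particular $E_\alpha$ is complete. From the definitions,
\begin{equation}\label{EN}
\iint|aF|\leq\|a\|_{E_\alpha}\|F\|_{N_\alpha},\qquad\|F\|_{N_\alpha}\leq\|F\|_{L^1_xL^2_t},\qquad\|a\|_{L^\infty_xL^2_t}\leq\|a\|_{E_\alpha}.
\end{equation}
Also, $\|\rho^{1/2}\|_{E_\alpha}^2$ is at most the cost of any $J_\alpha$-flow $(\rho,j)$.

We call $\alpha,\beta$ \emph{parallel} if $1/1.1\leq\alpha/\beta\leq1.1$, and \emph{transversal} otherwise.

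\begin{lemma}[Transversal estimates]\label{transversal}
If $\alpha,\beta$ are transversal and $\mu=\min(|\alpha|,|\beta|)$, then
\begin{align}
\|aH\|_{N_\beta}&\lesssim\mu^{1/2}\|a\|_{E_\alpha}\|H\|_{L^2_{t,x}},\label{dual}\\
\|ab\|_{L^2_{t,x}}&\lesssim\mu^{1/2}\|a\|_{E_\alpha}\|b\|_{E_\beta}.\label{bil}
\end{align}
Moreover, $\|a\|_{L^\infty_tL^2_x}\lesssim|\alpha|^{1/2}\|a\|_{E_\alpha}$.
\end{lemma}

\begin{proof}
Let $(\rho,j)$ be a $J$-flow of cost at most $1$, with $d:=\operatorname{dist}(J,J_\alpha)>0$. By Lemma \ref{flows} and Cauchy--Schwarz, $\|\rho^{1/2}H\|_{N_\alpha}\lesssim d^{-1/2}\|H\|_{L^2}$. Hence
$$ \iint|a|\rho^{1/2}|H|\lesssim d^{-1/2}\|a\|_{E_\alpha}\|H\|_{L^2}. $$
For $J=J_\beta$ we have $d\gtrsim1/\mu$, and we obtain \eqref{dual}. Pairing with $b$ gives \eqref{bil}. For the last claim, take $J=\{0\}$ and $j=0$, and let $\rho$ be an arbitrary probability density in $t$.
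\end{proof}

We now define the spaces. Let $\alpha=\sigma\lambda$. The space $Z_\alpha$ consists of the functions of frequency $\lambda$ with spatial spectrum in $|\xi-\alpha|\leq\lambda/10$ and finite norm
$$ \|a\|_{Z_\alpha}:=\|a\|_{E_\alpha}+\lambda^{-3/4}\|a\|_{L^4_xL^\infty_t}. $$
The space $Y_\lambda$ will hold the part of the solution away from the parabola. It consists of the functions of frequency $\lambda$ with finite norm
$$ \|a\|_{Y_\lambda}:=\|a\|_{L^\infty_xL^2_t}+\lambda^{-1/2}\|a\|_{L^2_xL^\infty_t}. $$
We set $W_\alpha:=Z_\alpha+Y_\lambda$, with the usual norm on a sum. Property (i) of Proposition \ref{spaces} follows from \eqref{EN}, Lemma \ref{transversal} and Bernstein's inequality in $t$. Interpolating between $L^2_xL^\infty_t$ and $L^\infty_{t,x}$ on $Y_\lambda$, we also have
\begin{equation}\label{L4}
\|a\|_{L^4_xL^\infty_t}\lesssim\lambda^{3/4}\|a\|_{W_\alpha}.
\end{equation}

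Every $a\in Y_\lambda$ is $\alpha$-outgoing, with final state zero. Indeed, for almost every $x$ the function $a(\cdot,x)$ is square integrable and has bounded spectrum, so it tends to zero at infinity. We may then apply dominated convergence, because $\sup_t|a|\in L^2_x$.

\section{Linear estimates}\label{lin-sec}

By \eqref{EN}, the following proposition contains property (ii).

\begin{proposition}\label{linear}
Let $\alpha=\sigma\lambda$, and let $\phi\in L^2_t$ and $F\in L^1_xL^2_t$ have frequency $\lambda$. Then $a:=e^{i\sigma xK}\phi+\I^\sigma F$ obeys
$$ \|a\|_{W_\alpha}\lesssim\|\phi\|_{L^2_t}+\|F\|_{N_\alpha}. $$
Furthermore, $\I^\sigma F$ is $\alpha$-outgoing.
\end{proposition}

\begin{proof}
By scaling and reflection we may take $\alpha=1$. Thus $a_x=iKa+F$.

We first construct a flow that dominates $|a|^2$. Since $K^2=i\partial_t$, we have
$$ \partial_x\Re(\bar aKa)+\tfrac12\partial_t|a|^2=\Re(\bar FKa+\bar aKF). $$
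The density $\Re(\bar aKa)$ need not be positive, so we average it. Let $\psi(t):=\delta\langle\delta t\rangle^{-2}$, and set
$$ \rho:=\psi*\Re(\bar aKa),\qquad j:=\tfrac12\psi*|a|^2, $$
with convolutions taken in $t$. In the rest of this paragraph, $C$ is independent of $\delta$. As $a$ has spectrum in $|\tau-1|\leq3\delta$, we can write $a=\kappa_0*a$ and $(K-1)a=\kappa_1*a$, where $|\kappa_0|\leq C\psi$ and $|\kappa_1|\leq C\delta\psi$. Cauchy--Schwarz gives $|a|^2\leq Cj$ and $|(K-1)a|^2\leq C\delta^2j$. Using Cauchy--Schwarz again, and the bound $\psi*\psi\leq C\psi$, we get
$$ |\rho-2j|\leq(2j)^{1/2}\big(\psi*|(K-1)a|^2\big)^{1/2}\leq C\delta j. $$
We now fix $\delta$ so small that this implies $\rho\geq0$ and $j\in\rho J_1$.

The divergence of $(\rho,j)$ is $\psi*\Re(\bar FKa+\bar aKF)$, which is integrable because $F\in L^1_xL^2_t$. So $(\rho,j)$ is a $J_1$-flow with $|a|^2\lesssim\rho$, and in particular $\|a\|_{E_1}$ is finite. Here $K$ acts by convolution with $\kappa_0+\kappa_1\in L^1$. By \eqref{EN} and translation invariance, the divergence therefore has $L^1$ norm $O(\|F\|_{N_1}\|a\|_{E_1})$. The energy identity in $x$ gives
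$$ \|a\|_{L^\infty_xL^2_t}^2\leq\|\phi\|_{L^2}^2+2\|F\|_{N_1}\|a\|_{E_1}. $$
Thus the cost of the flow, and hence $\|a\|_{E_1}^2$, is $O(\|\phi\|_{L^2}^2+\|F\|_{N_1}\|a\|_{E_1})$. We conclude that
\begin{equation}\label{E-bound}
\|a\|_{E_1}\lesssim\|\phi\|_{L^2}+\|F\|_{N_1}.
\end{equation}

Next, we claim that $b(x):=e^{-ixK}a(x)$ obeys
\begin{equation}\label{V2}
\sum_k\|b(x_k)-b(x_{k-1})\|_{L^2_t}^2\lesssim\|F\|_{N_1}^2
\end{equation}
for all $x_0<\cdots<x_n$. Let $\phi_k$ have frequency $1$, with $\sum_k\|\phi_k\|_{L^2}^2=1$. The construction above associates to $e^{ixK}\phi_k$ a divergence-free flow $(\rho_k,j_k)$, with $\|\rho_k(x)\|_{L^1_t}\lesssim\|\phi_k\|_{L^2}^2$ for all $x$. The flow $\sum_k1_{[x_{k-1},x_k)}(x)(\rho_k,j_k)$ then has cost $O(1)$. Hence
$$ \Big|\sum_k\langle b(x_k)-b(x_{k-1}),\phi_k\rangle\Big|\leq\iint|F|\sum_k1_{[x_{k-1},x_k)}(x)|e^{ixK}\phi_k|\lesssim\|F\|_{N_1}, $$
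and \eqref{V2} follows by duality.

We draw two standard consequences from \eqref{V2}. By stationary phase, the kernel of $e^{ixK}$, smoothly localized near $\tau=1$, is $O(|x|^{-1/2})$. The $TT^*$ argument then gives $\|e^{ixK}\phi\|_{L^4_xL^\infty_t}\lesssim\|\phi\|_{L^2}$ at frequency $1$. By \eqref{V2} and the embedding $V^2\subset U^4$ \cite[Corollary 2.6]{hhk}, the continuous function $b-\phi$, which vanishes at $-\infty$, can be written as $\sum_nc_nb_n$ with $\sum_n|c_n|\lesssim\|F\|_{N_1}$. Here each $b_n$ is a step function of $x$ whose values $\phi_k$ have frequency $1$ and obey $\sum_k\|\phi_k\|_{L^2}^4=1$. Therefore
\begin{equation}\label{strich}
\|a\|_{L^4_xL^\infty_t}\lesssim\|\phi\|_{L^2}+\|F\|_{N_1}.
\end{equation}

Secondly, \eqref{V2} implies that $\|b(\cdot+y)-b\|_{L^2_{t,x}}^2\lesssim|y|\|F\|_{N_1}^2$. Let $\gamma$ be a Schwartz function of $x$, with integral $1$ and spectrum in $|\xi|\leq1/100$. Then $a':=e^{ixK}(\gamma*_xb)$ has spatial spectrum in $|\xi-1|\leq1/50$, and $\|a-a'\|_{L^2_{t,x}}\lesssim\|F\|_{N_1}$.

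Now let $P$ be a smooth multiplier in $\xi$, equal to $1$ for $|\xi-1|\leq1/20$ and to $0$ for $|\xi-1|\geq1/10$. It is convolution in $x$ with an integrable kernel, so \eqref{E-bound} and \eqref{strich} control $Pa$ in $Z_1$. The remainder $(1-P)a=(1-P)(a-a')$ is controlled in $L^\infty_xL^2_t$ and in $L^2_{t,x}$, hence in $Y_1$ by Bernstein's inequality. This proves the estimate.

Finally, write
$$ \I^+F=\int1_{x>y}\,U(t)f_y\,dy,\qquad U(t)f_y:=e^{i(x-y)K}F(y). $$
Here $f_y$ has spectrum in $|\xi-1|\leq\delta$, and $\|f_y\|_{L^2}\sim\|F(y)\|_{L^2_t}$. By non-stationary phase and density, the mass of $U(t)f_y$ in $x>y$ tends to zero as $t\to-\infty$, and its mass in $x<y$ tends to zero as $t\to+\infty$. By dominated convergence, $\I^+F$ is $1$-outgoing with final state $\int f_y\,dy$.
\end{proof}

We will use Proposition \ref{linear} in a slightly more general form. Suppose that $F\in L^\infty_xL^2_t\cap N_\alpha$ has frequency $\lambda$, and that
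\begin{equation}\label{tail}
\|1_{|x|>R}F\|_{N_\alpha}\to0\quad\text{as }R\to\infty.
\end{equation}
Applying the proposition to truncations of $F$ in $x$, we see that $\I^\sigma F$ exists and is the limit of $\I^\sigma(1_{|x|\leq R}F)$ in $W_\alpha$. Thus it is $\alpha$-outgoing, and $\|\I^\sigma F\|_{W_\alpha}\lesssim\|F\|_{N_\alpha}$.

\section{Multilinear estimates}\label{multi-sec}

We now prove properties (iii) and (iv). Let $a_j\in W_{\alpha_j}$ be the non-zero component of the block $w_j$, with $|\alpha_j|=\lambda_j$. We normalize $\|a_j\|_{W_{\alpha_j}}=1$, so that $[w_j]=\lambda_j^{-1}$.

For (iii), we may assume that $\lambda\sim\lambda_2$. By \eqref{bern} and \eqref{L4},
$$ \|a_1a_2\|_{L^\infty_xL^2_t}+\lambda^{-1/2}\|a_1a_2\|_{L^2_xL^\infty_t}\lesssim\lambda_1+\lambda_1^{3/4}\lambda_2^{1/4}\lesssim(\lambda_1\lambda_2)^{1/2}. $$
The same bound holds for translates of the $a_j$. By \eqref{average}, $P_\lambda B^\sigma(w_1,w_2)$ lies in $Y_\lambda$, with norm $O((\lambda_1\lambda_2)^{1/2}[w_1][w_2])$. This proves (iii).

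For (iv), we must show that $\I^\sigma F$ is $\alpha$-outgoing and that
\begin{equation}\label{target}
\|\I^\sigma F\|_{W_\alpha}\lesssim\frac{(\lambda_1\lambda_3)^{1/2}}{\lambda_1\lambda_2\lambda_3}.
\end{equation}
The time frequencies of the three factors are positive, and they add. So $F$ vanishes unless
\begin{equation}\label{geometry}
1.4\lambda_2\leq\lambda,\qquad0.99\lambda_3\leq\lambda\leq1.74\lambda_3.
\end{equation}
In particular, \emph{the output $\alpha$ is transversal to both $\alpha_1$ and $\alpha_2$}. By trilinearity, we may assume that each $a_j$ lies in the unit ball of $Z_{\alpha_j}$ or of $Y_{\lambda_j}$. In the first four cases below we show that
\begin{equation}\label{product}
\|a_1a_2a_3\|_{N_\alpha}\lesssim(\lambda_1\lambda_3)^{1/2}.
\end{equation}
Recall that each $a_j$ is bounded in $L^\infty_xL^2_t$.

\emph{Case 1: $a_1$ and $a_2$ are both of type $Y$.} We place them in $L^2_xL^\infty_t$. Then $\|a_1a_2a_3\|_{L^1_xL^2_t}\lesssim(\lambda_1\lambda_2)^{1/2}$, and we use \eqref{EN}.

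\emph{Case 2: exactly one of $a_1,a_2$ is of type $Y$.} Call it $a_i$, and call the other one $a_{i'}$. Then $\|a_ia_3\|_{L^2_{t,x}}\lesssim\lambda_i^{1/2}$. Applying \eqref{dual} to $a_{i'}$, we get the bound $(\lambda_1\lambda_2)^{1/2}$.

\emph{Case 3: $a_1,a_2$ are of type $Z$, and $a_3$ is of type $Y$.} Now $\|a_2a_3\|_{L^2_{t,x}}\lesssim\lambda_3^{1/2}$. Applying \eqref{dual} to $a_1$, we get the bound $(\lambda_1\lambda_3)^{1/2}$.

\emph{Case 4: all three are of type $Z$, and $\alpha_i$ is transversal to $\alpha_3$ for some $i\in\{1,2\}$.} By \eqref{bil}, $\|a_ia_3\|_{L^2_{t,x}}\lesssim\lambda_i^{1/2}$. Applying \eqref{dual} to the remaining factor, we get the bound $(\lambda_1\lambda_2)^{1/2}$.

In each of these cases \eqref{product} holds uniformly for translates of the $a_j$. Moreover, the $N_\alpha$ norm of $1_{|x|>R}a_1a_2a_3$ tends to zero as $R\to\infty$, since the cutoff can be placed on the function that was estimated in $L^1_xL^2_t$ or in $L^2_{t,x}$. By \eqref{average} and dominated convergence, $F$ obeys \eqref{tail}, and $\|F\|_{N_\alpha}$ is bounded by the right side of \eqref{target}. Also $F\in L^\infty_xL^2_t$, by \eqref{bern}. The claim now follows from the remark after Proposition \ref{linear}.

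\emph{Case 5: all three are of type $Z$, and both $\alpha_1$ and $\alpha_2$ are parallel to $\alpha_3$.} Here all the frequencies are comparable to $\lambda$, and the interaction is non-resonant. Indeed, the $\alpha_j$ have the same sign, so on the spectrum of $F$ we have
$$ |\xi|\geq0.9(\lambda_1+\lambda_2+\lambda_3)\geq2.5\lambda_3\geq1.4\lambda $$
by \eqref{geometry}. Hence $|\xi-\sigma\sqrt\tau|\gtrsim\lambda+|\xi|$ there. Placing two factors in $L^4_xL^\infty_t$ and one in $L^\infty_xL^2_t$, and using \eqref{average}, we obtain $\|F\|_{L^2_{t,x}}\lesssim\lambda^{-3/2}$. Division by the symbol therefore gives a function $r$ of frequency $\lambda$ with
$$ (\partial_x-i\sigma K)r=F,\qquad\lambda\|r\|_{L^2_{t,x}}+\|r_x\|_{L^2_{t,x}}\lesssim\lambda^{-3/2}. $$
It follows that $\|r(x)\|_{L^2_t}\to0$ as $|x|\to\infty$, so that $r=\I^\sigma F$. By the Sobolev inequality in $x$ and Bernstein's inequality in $t$, we have $\|r\|_{Y_\lambda}\lesssim\lambda^{-2}$. This gives \eqref{target}, and $r$ is $\alpha$-outgoing because it lies in $Y_\lambda$.

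Proposition \ref{spaces} is now proved, and with it Theorems \ref{lwp}, \ref{scat} and \ref{sharp}.

\begin{thebibliography}{99}

\bibitem{bej} I. Bejenaru, \emph{A new resolution space for nonlinear Schr\"odinger equations and applications}, arXiv:2606.13927.

\bibitem{bbc} I. Bejenaru, V. Borges, T. Chan, \emph{Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D}, arXiv:2610.22237.

\bibitem{bt} I. Bejenaru, T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.

\bibitem{cw} T. Cazenave, F. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem{ccr} A. Chapouto, S. Correia, J. P. Ramos, \emph{Gauge transform for the Korteweg--de Vries equation and well-posedness below the $H^{-1}$-scale}, arXiv:2601.15060.

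\bibitem{cd} S. Correia, R. Deiga, \emph{Sharp local well-posedness for the quadratic nonlinear Schr\"odinger system on the line}, arXiv:2612.05715.

\bibitem{gms} P. Germain, N. Masmoudi, J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009), 414--432.

\bibitem{glimm} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

\bibitem{hhk} M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{hn} N. Hayashi, P. I. Naumkin, \emph{On the quadratic nonlinear Schr\"odinger equation in three space dimensions}, Int. Math. Res. Not. (2000), 115--132.

\bibitem{hnst} N. Hayashi, P. I. Naumkin, A. Shimomura, S. Tonegawa, \emph{Modified wave operators for nonlinear Schr\"odinger equations in one and two dimensions}, Electron. J. Differential Equations (2004), no.~62, 1--16.

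\bibitem{htz} X. Hu, L. Tu, Y. Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations (II)}, arXiv:2507.01317.

\bibitem{it} M. Ifrim, D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.

\bibitem{io} T. Iwabuchi, T. Ogawa, \emph{Ill-posedness for the nonlinear Schr\"odinger equation with quadratic non-linearity in low dimensions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2613--2630.

\bibitem{kpv-osc} C. Kenig, G. Ponce, L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{kpv} C. Kenig, G. Ponce, L. Vega, \emph{Quadratic forms for the 1-D semilinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3323--3353.

\bibitem{kish} N. Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{18} (2019), 1375--1402.

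\bibitem{mtt} K. Moriyama, S. Tonegawa, Y. Tsutsumi, \emph{Wave operators for the nonlinear Schr\"odinger equation with a nonlinearity of low degree in one or two space dimensions}, Commun. Contemp. Math. \textbf{5} (2003), 983--996.

\bibitem{nw} K. Nakanishi, B. Wang, \emph{Global wellposedness of general nonlinear evolution equations for distributions on the Fourier half space}, arXiv:2401.09746.

\bibitem{os} S. Oh, A. Stefanov, \emph{Local well-posedness for quadratic Schr\"odinger equations in $\R^{1+1}$: a normal form approach}, arXiv:1105.1713.

\bibitem{pv} F. Planchon, L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics \textbf{106}, Amer. Math. Soc., 2006.

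\end{thebibliography}

\end{document}
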